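\documentclass[a4paper,reqno]{amsart}

\usepackage{amssymb}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[headings]{fullpage}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bbS}{\mathbb{S}}
\newcommand{\calZ}{\mathcal{Z}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\wC}{\widetilde{C}}
\newcommand{\wK}{\widetilde{K}}
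\newcommand{\wk}{\widetilde{\mathfrak{k}}}
\newcommand{\wm}{\widetilde{\mathfrak{m}}}
\newcommand{\roots}{\mathsf{R}}
\newcommand{\rootsQ}{\mathsf{Q}}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\trace}{trace}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\Unit}{U}

\begin{document}

\title[Invariant almost contact metric structures]{Harmonicity of invariant almost contact metric structures over flag manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Harmonic section; harmonic map; almost contact metric structure; flag manifold; Chevalley involution}
\subjclass[2020]{Primary: 53C15; Secondary: 53C30, 53C43, 58E20}

\begin{abstract}
We give a short proof of the theorem of Benyounes, Levasseur, Loubeau and Vergara-Diaz on the harmonicity of normal almost contact metric structures on homogeneous circle bundles over generalised flag manifolds. The tension field is preserved by a maximal torus and by the Chevalley involution, and this forces it to vanish. No connection or curvature is computed. The argument also removes the hypotheses on the base: every invariant almost Hermitian structure on a generalised flag manifold is a harmonic map, and so is its lift to the circle bundle.
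\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

The almost contact structures compatible with a given Riemannian metric can be compared by means of an energy, and one would like to have many explicit critical points.

An almost contact metric structure $(\theta,\xi,\eta)$ on $(M^{2n+1},g)$ is a section of a twistor bundle with fibre $\SO(2n+1)/(\Unit(n)\times 1)$. It is a \emph{harmonic section} if its energy is stationary under variations through sections, and a \emph{harmonic map} if it is stationary under all variations. The same terms are used for almost Hermitian structures \cite{Woo}. Vergara-Diaz and Wood \cite[Theorems~3.2 and~3.4]{VW} showed that harmonic sections are the solutions of
\begin{gather}
[\bar\nabla^*\bar\nabla\bar J,\bar J]=0, \label{hse1}\tag{HSE1}\\
\nabla^*\nabla\xi=|\nabla\xi|^2\xi-\tfrac12\,\bar J\trace(\bar\nabla\bar J\otimes\nabla\xi), \label{hse2}\tag{HSE2}
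\end{gather}
and that harmonic maps are those solutions which also satisfy, for every vector $X$,
\begin{equation}\label{hme}\tag{HME}
\sum_i\Bigl(g\bigl(R(e_i,X),\bar J\,\bar\nabla_{e_i}\bar J\bigr)+4g\bigl(R(e_i,X)\xi,\nabla_{e_i}\xi\bigr)\Bigr)=0 .
\end{equation}
Here $(e_i)$ is an orthonormal frame, and $\bar J$ and $\bar\nabla$ are induced on $\xi^\perp$ by $\theta$ and the Levi-Civita connection. Sasakian structures \cite[Theorem~4.8]{VW} and, in even dimension, nearly K\"ahler structures \cite{Woo,GM} are known to be harmonic maps; see \cite{Dav} for further almost Hermitian examples.

A large family of examples is due to Benyounes, Levasseur, Loubeau and Vergara-Diaz \cite{BLLV}. They lift an invariant Hermitian structure $(J,g_N)$ on a generalised flag manifold $N$ to a normal almost contact metric structure on a homogeneous circle bundle over $N$. Their main theorem says that the lift is a harmonic section if $J$ is one, and a harmonic map if $g_N$ is K\"ahler. To prove it, they express the harmonic section equations of a normal structure through the curvature, transfer the three equations to the base with O'Neill's formulas, and then compute the Levi-Civita connection in a basis of root vectors. The first two steps do not assume homogeneity, and we neither use nor reprove them. We obtain the main theorem directly, in the following stronger form.

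\begin{mainthm}\label{thmA}
Let $G$ be a compact connected Lie group, $B$ an invariant scalar product on $\g=\Lie(G)$, and $N=G/K$ a generalised flag manifold. Let $J$ be any invariant almost complex structure and $g_N$ any invariant metric on $N$.

Let $C$ be the identity component of the centre of $K$, let $\wC\subset C$ be a sub-torus of codimension one, and let $X_0\in\Lie(C)$ be a $B$-unit vector orthogonal to $\Lie(\wC)$. The connected subgroup $\wK$ with Lie algebra $\Lie(K)\cap X_0^\perp$ is closed, and $\pi:M=G/\wK\to N$ is a principal bundle with group $K/\wK\cong\bbS^1$. Let $\eta$ be the invariant connection form given by $B(X_0,\cdot)$, write $d\pi^{-1}$ for the horizontal lift, and put
\[
\theta=d\pi^{-1}\circ J\circ d\pi,\qquad \xi_p=\frac{d}{dt}\Big|_{t=0}\,pe^{tX_0},\qquad g_M=\pi^*g_N+\eta\otimes\eta .
\]
Then:
\begin{enumerate}
\item $(\theta,\xi,\eta,g_M)$ is an almost contact metric structure, and it is normal if $J$ is integrable;
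\item this structure is a harmonic map, and in particular a harmonic section;
\item $(J,g_N)$ is almost Hermitian, and $J$ is a harmonic map.
\end{enumerate}
\end{mainthm}

The theorem of \cite{BLLV} follows from (1) and (2) by taking for $J$ the complex structure of an invariant ordering. Assertion (3) answers the question of \cite[Remarks~6.17(3)]{BLLV}, which asks for the weakest hypothesis on $g_N$ making $J$ harmonic: none is needed.

The proof rests on two symmetries. A maximal torus $T\subset K$ is not contained in the isotropy group $\wK$, but it normalises $\wK$, so it acts on $M$ by conjugation and fixes the origin. By Schur's lemma, this leaves room for only one component of the tension field, the one along $\xi$. The Chevalley involution reverses $\xi$, so that component vanishes too.

Deducing criticality from symmetry is a classical idea, found in Hsiang's work on minimal orbits \cite{Hsi} and in Palais' principle \cite{Pal}; equivariant harmonic maps of flag manifolds were studied by Guest \cite{Gue}. The nearest precedent is \cite[Lemma~6.5 and Remark~6.12]{BLLV}, where $G$-invariance is used, for generic $\wK$, to show that $\nabla^*\nabla\xi$ and the divergence of $\theta$ are multiples of $\xi$. The action of the Chevalley involution on flag manifolds is also well known, see for instance \cite[\S8.3]{HHP}. What we add is that the torus and the involution together control the whole tension field, for every $\wK$.

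Section~\ref{sec2} describes how isometries act on the tension field, and Section~\ref{sec3} recalls two facts about root spaces. Theorem~\ref{thmA} is proved in Section~\ref{sec4}, which ends with the Aloff--Wallach spaces $\SU(3)/T_{k,\ell}$. For these, $T$ is the diagonal torus, $\Lie(T_{k,\ell})=i\R\diag[k,\ell,-k-\ell]$ and $B(U,V)=-\trace(UV)$. The statement below contains the second main theorem of \cite{BLLV}, which concerns the K\"ahler--Einstein metric.

\begin{mainthm}\label{thmB}
Let $(k,\ell)\in\Z^2\smallsetminus\{(0,0)\}$ and
\[
X_0=\frac{-i}{\sqrt{6(k^2+k\ell+\ell^2)}}\diag[k+2\ell,\,-2k-\ell,\,k-\ell].
\]
Let $J$ be the complex structure on $\SU(3)/T$ defined by a set of positive roots $\{\alpha,\beta,\alpha+\beta\}$, and let $g_N$ equal $\kappa_\lambda B$ on the root plane $\fm_\lambda$, for arbitrary $\kappa_\lambda>0$. Then the structure $(\theta,\xi,\eta,g_M)$ on $\SU(3)/T_{k,\ell}$ is normal and is a harmonic map. For the K\"ahler--Einstein metric $(\kappa_\alpha,\kappa_\beta,\kappa_{\alpha+\beta})=(1,1,2)$ and a suitable $J$, it is not Sasakian when $k\neq\ell$.
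\end{mainthm}

Our convention for the exterior derivative is $d\eta(X,Y)=X\eta(Y)-Y\eta(X)-\eta([X,Y])$.

\section{Almost contact metric structures and isometries}\label{sec2}

An \emph{almost contact metric structure} on $(M^{2n+1},g)$ consists of a unit vector field $\xi$, its dual form $\eta$, and a skew-symmetric field of endomorphisms $\theta$ with $\theta^2=-\Id+\eta\otimes\xi$. It is \emph{normal} if the tensor
\[
\calN(X,Y)=\theta^2[X,Y]+[\theta X,\theta Y]-\theta[\theta X,Y]-\theta[X,\theta Y]+d\eta(X,Y)\,\xi
\]
vanishes \cite{Bla}.

We recall the twistor bundle in a form which covers both parities. Let $(M,g)$ be compact, of dimension $2n$ or $2n+1$. Give $\so(T_pM)$ the scalar product $\langle A,A'\rangle=-\trace(AA')$, and let $\calZ\to M$ be the bundle with fibres
\[
\calZ_p=\{\phi\in\so(T_pM):\ \phi^3=-\phi,\ \rank\phi=2n\}.
\]
Each fibre is one orbit of the orthogonal group acting by conjugation. In dimension $2n$ it consists of two copies of $\SO(2n)/\Unit(n)$, one for each orientation, and an almost Hermitian structure $J$ is a section of $\calZ$. In dimension $2n+1$ it is $\SO(2n+1)/(\Unit(n)\times1)$, and the section attached to $(\theta,\xi,\eta)$ is $\theta$ itself, since $\xi$ is recovered from $\theta$ and the orientation \cite[\S2]{VW}.

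For $\phi\in\calZ_p$, the Levi-Civita connection splits $T_\phi\calZ$ into horizontal and vertical parts, and the metric of $\calZ$ is the sum of $g$ and the normal homogeneous metric of the fibre (\cite[\S3]{VW}, \cite[\S3]{GM}):
\begin{equation}\label{split}
T_\phi\calZ=T_pM\oplus[\so(T_pM),\phi],\qquad |(w,W)|^2=|w|^2+\min\bigl\{|A|^2:[A,\phi]=W\bigr\}.
\end{equation}
A section $\theta$ of $\calZ$ is a harmonic map if and only if its tension field $\tau(\theta)=\trace\nabla d\theta$ vanishes \cite{ES}. By \eqref{split} we may write $\tau(\theta)=(v,S)$, where $v$ is a vector field and $S$ is a field of endomorphisms on $M$.

\begin{lem}\label{lemtension}
Let $\theta$ be a section of $\calZ$, with $\tau(\theta)=(v,S)$.
\begin{enumerate}
\item If $f$ is an isometry of $M$ and $f_*\theta=\epsilon\theta$ with $\epsilon=\pm1$, then $f_*v=v$ and $f_*S=\epsilon S$.
\item If $S_p$ commutes with $\theta_p$, then $S_p=0$.
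\end{enumerate}
\end{lem}

\begin{proof}
(1) Define $F:\calZ\to\calZ$ by $F(\phi)=\epsilon\,df\,\phi\,df^{-1}$. This map covers $f$, respects parallel transport, and is the restriction of a linear map on each fibre. Hence
\[
dF(w,W)=(df\,w,\ \epsilon\,df\,W\,df^{-1}).
\]
The equation $[A,\phi]=W$ is equivalent to $[df\,A\,df^{-1},F(\phi)]=\epsilon\,df\,W\,df^{-1}$, so $F$ is an isometry for \eqref{split}. The hypothesis reads $F\circ\theta=\theta\circ f$. As the tension field is natural under isometries of the source and of the target, $dF(\tau(\theta))=\tau(\theta)\circ f$, which is the claim.

(2) Write $S_p=[A,\theta_p]$. Then $|S_p|^2=\langle[A,\theta_p],S_p\rangle=\langle A,[\theta_p,S_p]\rangle=0$.
\end{proof}

\section{Generalised flag manifolds}\label{sec3}

Let $G$ be a compact connected Lie group. A \emph{generalised flag manifold} is a quotient $G/K$, where $K\neq G$ is the centraliser of a torus. The group $K$ is connected and contains a maximal torus $T$ of $G$. We write $\ft\subset\fk\subset\g$ for the Lie algebras, $\fz\subset\ft$ for the centre of $\fk$, and $\roots$ for the set of roots, viewed as real linear forms on $i\ft$.

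We use the standard description of a compact Lie algebra \cite[Chapitre~9, \S3]{Bou}. There are root vectors $E_\lambda\in\g_\C$ such that $\g_\R=i\ft\oplus\bigoplus_{\lambda\in\roots}\R E_\lambda$ is a real form of the Lie algebra $\g_\C$ and, for any set $\roots^+$ of positive roots,
\[
\g=\ft\oplus\bigoplus_{\lambda\in\roots^+}\fm_\lambda,\qquad \fm_\lambda=\R X_\lambda\oplus\R Y_\lambda,\qquad X_\lambda=\tfrac{1}{\sqrt2}(E_\lambda-E_{-\lambda}),\quad Y_\lambda=\tfrac{i}{\sqrt2}(E_\lambda+E_{-\lambda}).
\]
Define $I_\lambda$ on the plane $\fm_\lambda$ by $I_\lambda X_\lambda=Y_\lambda$ and $I_\lambda Y_\lambda=-X_\lambda$. Then
\begin{equation}\label{rot}
\ad(iH)=\lambda(H)\,I_\lambda\quad\text{on }\fm_\lambda,\qquad\text{for all }H\in i\ft .
\end{equation}
In particular $I_\lambda$ is skew-symmetric for $B$, so $X_\lambda$ and $Y_\lambda$ are orthogonal and have the same length. The algebra $\fk$ is the sum of $\ft$ and some of these planes. If $\rootsQ$ is the set of roots which are not roots of $\fk$, and $\rootsQ^+=\rootsQ\cap\roots^+$, the tangent space of $G/K$ at the origin is
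\[
\fm=\fk^\perp=\bigoplus_{\lambda\in\rootsQ^+}\fm_\lambda .
\]

\begin{lem}\label{lemschur}
Let $\fa\subset\ft$ be a subspace of dimension at most one. An endomorphism of $\fa\oplus\fm$ which commutes with $\Ad(T)$ acts as a scalar on $\fa$, and as $a_\lambda\Id+b_\lambda I_\lambda$ on $\fm_\lambda$, with $a_\lambda,b_\lambda\in\R$. Hence any two such endomorphisms commute.
\end{lem}

\begin{proof}
By \eqref{rot}, $\fm_\lambda$ is an irreducible real $T$-module with weights $\pm\lambda$. These modules are non-trivial and pairwise non-isomorphic, while $\fa$ is trivial, so the endomorphism preserves every summand. On $\fm_\lambda$ it commutes with $I_\lambda$, so it has the stated form.
\end{proof}

Let $g_N$ be an invariant metric and $J$ an invariant almost complex structure on $G/K$, with values $g_\fm$ and $J_\fm$ at the origin. Applying the lemma to $J_\fm$, and to the $B$-symmetric operator representing $g_\fm$, gives
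\begin{equation}\label{gJ}
g_\fm=\bigoplus_{\lambda\in\rootsQ^+}\kappa_\lambda B|_{\fm_\lambda}\quad(\kappa_\lambda>0),\qquad J_\fm=\bigoplus_{\lambda\in\rootsQ^+}\pm I_\lambda .
\end{equation}
Thus $J_\fm$ is orthogonal for both $B$ and $g_\fm$, and $(J,g_N)$ is almost Hermitian. In the main theorem of \cite{BLLV} all the signs are $+$ and $\rootsQ^+$ is an \emph{invariant ordering}, that is, $\rootsQ^+=\{\lambda\in\rootsQ:\lambda(H)>0\}$ for some $H\in i\fz$. It is classical that such a $J$ is integrable \cite[Chapter~7]{Arv}.

The second fact we need is the existence of the \emph{Chevalley involution}. For $\SU(m)$ it is complex conjugation of matrices.

\begin{lem}\label{lemchev}
There is an automorphism $\chi$ of $G$ such that
\[
d\chi=-\Id\ \text{ on }\ft,\qquad d\chi(X_\lambda)=X_\lambda,\qquad d\chi(Y_\lambda)=-Y_\lambda\qquad(\lambda\in\roots^+).
\]
\end{lem}

\begin{proof}
The conjugation of $\g_\C$ with respect to $\g_\R$ preserves brackets and is given by these formulas, so it restricts to an automorphism of $\g$. Integrate it to the universal cover $\widehat G$, which is the product of a vector group and a compact connected group. The resulting automorphism inverts every element of $\exp\ft$, and $\exp\ft$ contains the centre of $\widehat G$. It therefore preserves the kernel of $\widehat G\to G$ and descends to $G$.
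\end{proof}

\section{Homogeneous circle bundles over a generalised flag manifold}\label{sec4}

We keep the notation of Theorem~\ref{thmA}. Since $\fk$ is the orthogonal sum of $\fz$ and $[\fk,\fk]$, we have $\wK=\wC\cdot[K,K]$. This is a compact normal subgroup of codimension one in $K$. So $K/\wK$ is a circle and $\pi:M\to N$ is a principal $\bbS^1$-bundle. The tangent space of $M$ at $o=e\wK$ is
\[
\wm=\R X_0\oplus\fm .
\]
The left-invariant form $B(X_0,\cdot)$ on $G$ vanishes on $\wk=\Lie(\wK)$, and it is right $K$-invariant because $\Ad(K)$ fixes $X_0$. It thus descends to a $G$-invariant connection form $\eta$ on $M$, with $\eta(\xi)=1$. The Maurer--Cartan equation gives
\begin{equation}\label{deta}
d\eta_o(U,V)=-B(X_0,[U,V])=-B([X_0,U],V)\qquad(U,V\in\wm).
\end{equation}
The tensors $\xi$, $\theta$ and $g_M$ are $G$-invariant by construction, and their values on $\wm$ are
\begin{equation}\label{origin}
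\xi_o=X_0,\qquad\theta_o=0\oplus J_\fm,\qquad (g_M)_o=B|_{\R X_0}\oplus g_\fm .
\end{equation}
By \eqref{gJ}, they form an almost contact metric structure with $\eta$.

The next proposition is a case of the normality criterion of Morimoto \cite{Mor} and Hatakeyama \cite{Hat}; for flag manifolds see also \cite{Cor}. It plays no part in the proof of harmonicity.

\begin{prop}\label{propnormal}
If $J$ is integrable, then $(\theta,\xi,\eta)$ is normal.
\end{prop}

\begin{proof}
Let $X$ and $Y$ be horizontal lifts of vector fields on $N$; then so are $\theta X$ and $\theta Y$. Horizontal lifts commute with $\xi$, hence $\calN(X,\xi)=0$. The vector $\calN(X,Y)$ projects to a value of the Nijenhuis tensor of $J$, which is zero. Its vertical component is
\[
\eta(\calN(X,Y))=\eta([\theta X,\theta Y])+d\eta(X,Y)=d\eta(X,Y)-d\eta(\theta X,\theta Y).
\]
This vanishes at $o$ by \eqref{deta}, because $J_\fm$ is $B$-orthogonal and commutes with $\ad X_0$. As $\calN$ is $G$-invariant, $\calN=0$.
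\end{proof}

The following theorem completes the proof of Theorem~\ref{thmA}.

\begin{thm}\label{thmharm}
The sections $\theta$ on $(M,g_M)$ and $J$ on $(N,g_N)$ are harmonic maps.
\end{thm}

\begin{proof}
Let $a$ be an automorphism of $G$ whose differential preserves $\wk$ and $\wm$. Since $\wK$ is connected, $f(x\wK)=a(x)\wK$ defines a diffeomorphism of $M$. It fixes $o$, and $df_o=da|_{\wm}$. Moreover $f(xp)=a(x)f(p)$ for $x\in G$ and $p\in M$, so $f$ carries $G$-invariant tensors to $G$-invariant tensors. Its effect on $g_M$ and $\theta$ can therefore be read at $o$, from \eqref{origin} and \eqref{gJ}. We make two choices of $a$.
\begin{enumerate}
\item[(i)] Let $a$ be conjugation by $t\in T$. Then $\Ad(t)$ fixes $\ft$ pointwise and rotates each plane $\fm_\lambda$, commuting with $I_\lambda$. Hence $f$ is an isometry and $f_*\theta=\theta$.
\item[(ii)] Let $a=\chi$. Then $d\chi$ is $-\Id$ on $\ft$ and is an orthogonal reflection of each plane $\fm_\lambda$, anticommuting with $I_\lambda$. Hence $f$ is an isometry and $f_*\theta=-\theta$.
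\end{enumerate}
In both cases $da$ does preserve $\wk$ and $\wm$, since each is the sum of a subspace of $\ft$ and of root planes.

Write $\tau(\theta)=(v,S)$ and apply Lemma~\ref{lemtension}(1). By (i), $S_o$ commutes with $\Ad(T)$, and so does $\theta_o$. They commute with each other by Lemma~\ref{lemschur}, so $S_o=0$ by Lemma~\ref{lemtension}(2). By (i) again, $v_o$ is fixed by $\Ad(T)$, so $v_o\in\R X_0$. By (ii), $v_o=d\chi(v_o)=-v_o$, so $v_o=0$. Finally, Lemma~\ref{lemtension}(1) applied to the translations by $G$ shows that $\tau(\theta)$ vanishes everywhere.

The same argument applies to $J$, with $K$, $\fm$ and $\{0\}$ in place of $\wK$, $\wm$ and $\R X_0$.
\end{proof}

\begin{rem}
A reader who takes the three equations of the introduction as the definition of harmonicity can bypass Lemma~\ref{lemtension}. All their terms are natural under isometries, so it is enough to work at $o$.
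\begin{itemize}
\item By (i), the endomorphism $\bar\nabla^*\bar\nabla\bar J$ of $\fm$ commutes with $\Ad(T)$. It then commutes with $\bar J$ by Lemma~\ref{lemschur}, which is \eqref{hse1}.
\item The difference of the two sides of \eqref{hse2} lies in $\fm$, because $g_M(\nabla^*\nabla\xi,\xi)=|\nabla\xi|^2$. It is fixed by $\Ad(T)$, hence zero.
\item The left-hand side of \eqref{hme} is a linear form in $X\in\wm$, and it is unchanged when $(\theta,\xi)$ is replaced by $(-\theta,-\xi)$. By (i) it vanishes on $\fm$, and by (ii) it vanishes on $X_0$.
\end{itemize}
\end{rem}

We end with the Aloff--Wallach spaces.

\begin{proof}[Proof of Theorem~\ref{thmB}]
The given $X_0$ has unit length and is orthogonal to $i\diag[k,\ell,-k-\ell]$. Normality and harmonicity are therefore the case $G=\SU(3)$, $K=C=T$, $\wK=\wC=T_{k,\ell}$ of Theorem~\ref{thmA}.

Write $X_0=iY_0$. If the structure is Sasakian, then $d\eta=c\,g_M(\theta\,\cdot,\cdot)$ for a constant $c$, whose value depends only on conventions. Evaluating on $(X_\lambda,Y_\lambda)$ and using \eqref{deta} and \eqref{rot}, we get $-\lambda(Y_0)=c\,\kappa_\lambda$ for every positive root $\lambda$. Let $\varepsilon_j$ denote the $j$-th diagonal entry and, as in \cite{BLLV}, choose $\alpha=\varepsilon_1-\varepsilon_3$ and $\beta=\varepsilon_3-\varepsilon_2$. Then
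\[
\alpha(Y_0)=\frac{-3\ell}{\sqrt{6(k^2+k\ell+\ell^2)}},\qquad \beta(Y_0)=\frac{-3k}{\sqrt{6(k^2+k\ell+\ell^2)}} .
\]
When $\kappa_\alpha=\kappa_\beta$, the structure can thus be Sasakian only if $k=\ell$.
\end{proof}

\begin{thebibliography}{BLLV}

\bibitem[Arv]{Arv} A.~Arvanitoyeorgos, \emph{An Introduction to Lie Groups and the Geometry of Homogeneous Spaces}, Student Math. Library \textbf{22}, Amer. Math. Soc., 2003.

\bibitem[BLLV]{BLLV} M.~Benyounes, T.~Levasseur, E.~Loubeau and E.~Vergara-Diaz, Harmonicity of normal almost contact metric structures, arXiv:2310.11089.

\bibitem[Bla]{Bla} D.E.~Blair, \emph{Riemannian Geometry of Contact and Symplectic Manifolds}, Progress in Mathematics \textbf{203}, Birkh\"auser, 2002.

\bibitem[Bou]{Bou} N.~Bourbaki, \emph{Groupes et alg\`ebres de Lie, Chapitre~9}, Masson, Paris, 1982.

\bibitem[Cor]{Cor} E.M.~Correa, Hermitian non-K\"ahler structures on products of principal $S^1$-bundles over complex flag manifolds and applications in Hermitian geometry with torsion, \emph{Asian J. Math.}, \textbf{28} (2024), 437--500.

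\bibitem[Dav]{Dav} J.~Davidov, Harmonic almost Hermitian structures, arXiv:1605.06804.

\bibitem[ES]{ES} J.~Eells and J.H.~Sampson, Harmonic mappings of Riemannian manifolds, \emph{Amer. J. Math.}, \textbf{86} (1964), 109--160.

\bibitem[GM]{GM} J.C.~Gonz\'alez-D\'avila and F.~Mart\'{\i}n Cabrera, Harmonic $G$-structures, \emph{Math. Proc. Cambridge Philos. Soc.}, \textbf{146} (2009), 435--459; arXiv:0706.0116.

\bibitem[Gue]{Gue} M.A.~Guest, Geometry of maps between generalized flag manifolds, \emph{J. Differential Geom.}, \textbf{25} (1987), 223--247.

\bibitem[Hat]{Hat} Y.~Hatakeyama, Some notes on differentiable manifolds with almost contact structures, \emph{T\^ohoku Math. J.}, \textbf{15} (1963), 176--181.

\bibitem[HHP]{HHP} J.-C.~Hausmann, T.~Holm and V.~Puppe, Conjugation spaces, \emph{Algebr. Geom. Topol.}, \textbf{5} (2005), 923--964.

\bibitem[Hsi]{Hsi} W.-Y.~Hsiang, On the compact homogeneous minimal submanifolds, \emph{Proc. Nat. Acad. Sci. U.S.A.}, \textbf{56} (1966), 5--6.

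\bibitem[Mor]{Mor} A.~Morimoto, On normal almost contact structures, \emph{J. Math. Soc. Japan}, \textbf{15} (1963), 420--436.

\bibitem[Pal]{Pal} R.S.~Palais, The principle of symmetric criticality, \emph{Comm. Math. Phys.}, \textbf{69} (1979), 19--30.

\bibitem[VW]{VW} E.~Vergara-Diaz and C.M.~Wood, Harmonic almost contact structures, \emph{Geom. Dedicata}, \textbf{123} (2006), 131--151.

\bibitem[Woo]{Woo} C.M.~Wood, Harmonic almost-complex structures, \emph{Compositio Math.}, \textbf{99} (1995), 183--212.

\end{thebibliography}

\end{document}
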